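\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\di}{\operatorname{div}}

\begin{document}
\title[On proper quasi-Albanese morphisms]{On proper quasi-Albanese morphisms of log canonical Calabi-Yau pairs}
\author{Claude}
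\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Serre duality and the automorphism group, we give a short proof of Zhu's structure theorem for log canonical Calabi-Yau pairs whose quasi-Albanese morphism is proper in codimension one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Albanese morphism of a Calabi-Yau manifold becomes a product after a finite \'etale base change. Kawamata proved the same for canonical singularities \cite{Kaw85}, and Ambro for klt pairs \cite{Amb05}. J.~Xu reproved Ambro's result by showing that the connected automorphism group of the pair is isogenous to the Albanese variety \cite{Xu20}.

For log canonical pairs, isotriviality fails by an example of Bernasconi, Filipazzi, Patakfalvi, and Tsakanikas \cite{BFPT24}. R\"osler recovered a birational form of it in the presence of a large torus action \cite{Ros26}. Zhu studied instead the quasi-Albanese morphism $\alpha$ of the klt locus \cite{Zhu25}. In \cite[Theorem 1.1]{Zhu26}, he determined the structure of the pair when $\alpha$ is proper in codimension one, that is, proper over the complement of a closed subset of codimension at least two.

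We give a shorter and more elementary proof of that theorem. Parts (1)--(4) below are Zhu's conclusions, under a formally weaker hypothesis. Part (5) identifies the cover, and it drives the proof.

\begin{thm}\label{thm:main}
Let $(X,D_X)$ be a projective lc Calabi-Yau pair with klt locus $X^0$. Suppose that the quasi-Albanese morphism $\alpha:X^0\to G$ is proper in codimension one, or just proper over some nonempty open subset of $G$.
\begin{enumerate}
\item The morphism $\alpha$ is proper.
\item On a suitable open set $U\subset X$ meeting every lc center, $D_X$ is reduced and the pair is toroidal without self-intersection.
\item The morphism $\alpha$ extends to a morphism $f:X\to Y$, where $(Y,D_Y)$ is a projective toric compactification of $G$.
\item For some finite Galois cover $q:Z\to Y$, \'etale over $G$, and some projective klt Calabi-Yau pair $(F,D_F)$, we have
\[(X,D_X)\times_YZ\cong(F,D_F)\times(Z,D_Z)\quad\text{over }Z,\qquad D_Z=q^{-1}D_Y.\]
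The left side is the normalized fiber product with the crepant pullback of $D_X$.
\item The group $H=\Aut^0(X,D_X)$ is quasi-abelian and acts on $G$ through an isogeny $H\to G$. One can choose $q$ to be an extension of this isogeny.
\end{enumerate}
\end{thm}

The case of relative dimension zero recovers \cite[Corollary 1.2]{Zhu26}.

\begin{cor}\label{cor}
If the klt locus of a projective lc Calabi-Yau pair $(X,D_X)$ has a quasi-Albanese variety $G$ of dimension $\dim X$, then $(X,D_X)$ is a toric compactification of $G$.
\end{cor}

The proof in \cite{Zhu26} uses a relative good minimal model constructed in \cite{Zhu25}, the canonical bundle formula, Ambro's isotriviality theorem, and cone complexes of valuations. It passes from dlt to lc pairs through a dlt modification, a theorem of Hacon and McKernan, and the toroidality criterion of Moraga and Svaldi. We use none of these, and we treat lc pairs directly. Our main tools are Grauert-Riemenschneider vanishing, Serre duality, Hodge symmetry, and two general facts on algebraic group actions (Theorem \ref{thm:groups}).

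Like Zhu, we use the known dominance of $\alpha$ (Proposition \ref{prop:dominant}). In our proof of Theorem \ref{thm:main}, it serves only to guarantee that the open set in the hypothesis meets the image of $\alpha$. The separate theorem on dual complexes in \cite{Zhu26} is not discussed here.

\subsection*{Outline of the proof}
We first construct vector fields. Let $\omega$ be the logarithmic volume form on a resolved cyclic cover of $X$, and let $\theta$ be the invariant volume form of $G$. Take a bump function $\rho$ supported where $\alpha$ is proper. The form $\rho\,\omega\wedge\bar\theta$ has a nonzero Dolbeault class, and duality turns this into a factorization $\omega=\theta\wedge\eta$ with $\eta$ holomorphic. The form $\eta$ lifts the invariant vector fields of $G$ to vector fields on all of $X$. Thus $H$ acts transitively on $G$, so $\alpha$ is proper. The kernel $\Gamma$ of $H\to G$ is finite, and $X^0=(F\times H)/\Gamma$. See Section \ref{sec:fields}.

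Next, we normalize $X$ in $F\times H$. Each boundary divisor of the normalization is an lc place, so it comes from the factor $H$. A projective embedding of the normalization is then a Segre embedding, and we obtain
\[X=(F\times Z)/\Gamma,\]
where $Z$ is the closure of an $H$-orbit. See Section \ref{sec:toric}. Parts (2)--(4) are read off from this formula, with $Y=Z/\Gamma$.

Several ideas are borrowed. The route from a cyclic cover, through Hodge theory, to a group action is that of Xu in the klt case. At the end of \cite{Xu20}, he suggests that semi-abelian actions should appear for lc pairs. Complementary forms were obtained from a compact leaf by Loray, Pereira, and Touzet, for foliations with numerically trivial canonical class \cite[Theorem 5.6]{LPT18}. Proposition \ref{prop:fields} can be seen as a logarithmic analogue of their result. The Segre argument comes from the proof of \cite[Proposition 18]{KL09} by Koll\'ar and Larsen. Zhu also applies that proposition, after comparing lc places.

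\subsection*{Notation and conventions}
The ground field is $\Cc$, and open sets are Zariski open. Our terminology for pairs is that of \cite{KM98,Kol13}. Calabi-Yau means $K_X+D_X\sim_{\Qq}0$, and the klt locus is the complement of the union of the lc centers.

A pair with reduced boundary is toroidal if at each closed point it is formally isomorphic to a toric variety with its toric boundary. It has no self-intersection if the boundary components are normal.

The group $\Aut^0(X,D_X)$ is the identity component of the group of automorphisms preserving $D_X$. Its Lie algebra consists of the derivations of $\Oo_X$ tangent to every component of $D_X$; see \cite[Section 2]{Xu20}. We write $\omega_R$ for an invariant volume form on a commutative algebraic group $R$, and $\boxtimes$ for the external product of line bundles or of pluricanonical forms. Pullbacks of forms usually keep their names.

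\section{Quasi-Albanese morphisms}

\begin{defn}[Toric compactification]\label{def:toric}
A connected commutative algebraic group $G$ is quasi-abelian if it contains a torus $T$ such that $G/T$ is an abelian variety. A toric compactification of $G$ is a pair $(Y,D_Y)$, where $Y=G\times^TY_0$ for a complete normal toric variety $Y_0\supset T$, and $D_Y=Y\setminus G$.

Locally over $G/T$, such a pair is the product of a toric pair and a smooth variety. So it is toroidal without self-intersection, and $\di\omega_G=-D_Y$. The choice $Y_0=(\Pp^1)^{\dim T}$ gives the standard compactification, which is projective and log smooth. Invariant forms on $G$ are logarithmic on it. Therefore their pullbacks to a smooth variety are logarithmic on every snc compactification of that variety.
\end{defn}

\begin{defn}[Quasi-Albanese morphism \cite{Ser59,Iit76}]
A morphism $\alpha:X^0\to G$ from a variety to a quasi-abelian variety is the quasi-Albanese morphism if every morphism from $X^0$ to a quasi-abelian variety factors uniquely through it.
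\end{defn}

\begin{lem}\label{lem:alb}
Let $\alpha:X^0\to G$ be a quasi-Albanese morphism, and let $W$ be the closure of its image.
\begin{enumerate}
\item If $\alpha$ factors through an isogeny $G'\to G$, then this isogeny is an isomorphism.
\item If the stabilizer of $W$ in $G$ has dimension at least $\dim W$, then $W=G$.
\item If a connected algebraic group $H$ acts on $X^0$, then there is a homomorphism $\varphi:H\to G$ with $\alpha(hx)=\varphi(h)+\alpha(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
By the universal property, a morphism of quasi-abelian varieties $G'\to G$ through which $\alpha$ factors has a section. This gives (1). It also gives (2), because there $W$ is a translate of the identity component of its stabilizer.

For (3), each $h\in H$ induces an automorphism of the variety $G$. Up to a translation, this is one of the countably many group automorphisms of $G$. Thus the elements $h$ for which $\alpha(hx)-\alpha(x)$ is independent of $x$ form a closed subgroup of countable index. It equals $H$ by connectedness.
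\end{proof}

The first statement below is the Nishi-Matsumura theorem for normal varieties \cite[Theorem 2]{Bri10}. The second is due to Alexeev \cite[Section 5]{Ale02}; see also \cite[Theorem 3]{Bri10} and the discussion following it.

\begin{thm}\label{thm:groups}
Let a connected algebraic group $H$ act faithfully on a normal projective variety $X$.
\begin{enumerate}
\item There is an $H$-equivariant morphism $X\to H/H_1$, where $H_1$ is an affine normal subgroup and $H/H_1$ is an abelian variety.
\item If $H$ is quasi-abelian and has an open orbit with trivial stabilizer, then $X$ is a toric compactification of $H$.
\end{enumerate}
\end{thm}

The next statement is part of \cite[Theorem 1.2]{Zhu25}, which extends a theorem of Kawamata \cite{Kaw81}. For completeness, we deduce it from a theorem of Campana and P\u{a}un. It is not used in Sections \ref{sec:fields} and \ref{sec:toric}.

\begin{prop}\label{prop:dominant}
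The quasi-Albanese morphism $\alpha:X^0\to G$ of the klt locus of a projective lc Calabi-Yau pair $(X,D_X)$ is dominant.
\end{prop}
\begin{proof}
Let $W$ be the closure of the image and let $e=\dim W$. By Lemma \ref{lem:alb}(2), we may assume $e>0$. Take a log resolution $\pi:\widetilde X\to X$ on which the preimage of $X\setminus X^0$ is a divisor. Let $\Delta$ be the sum of $\pi^{-1}_*D_X$ and the reduced exceptional divisor. Then $K_{\widetilde X}+\Delta$ is $\Qq$-linearly equivalent to an effective exceptional divisor. So it has degree zero on the movable class $\gamma=(\pi^*L)^{\dim X-1}$, where $L$ is ample.

On a cover $\tau$ of $\widetilde X$ adapted to $\Delta$, the orbifold cotangent bundle $\mathcal E$ contains $\tau^*\Omega^1_{\widetilde X}(\log\lfloor\Delta\rfloor)$ and has first Chern class $\tau^*(K_{\widetilde X}+\Delta)$. By \cite[Theorem 1.3]{CP19}, pseudoeffectivity of $K_{\widetilde X}+\Delta$ implies that each quotient of $\mathcal E^{\otimes e}$ has nonnegative degree on the pullback of each movable class. Hence every line bundle $\mathcal N\subset\Omega^e_{\widetilde X}(\log\lfloor\Delta\rfloor)$ satisfies $\mathcal N\cdot\gamma\leq0$. All members of $|\mathcal N|$ are therefore $\pi$-exceptional, and $h^0(\mathcal N)\leq1$.

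Since $\dim W=e$, the pullbacks of all invariant $e$-forms of $G$ lie in a single such $\mathcal N$. So their restrictions to $W$ are constant multiples of one form. In Pl\"ucker coordinates, this says that the subspace $T_wW\subset\Lie G$ does not depend on the smooth point $w\in W$. The corresponding invariant vector fields are tangent to $W$, so their flows preserve $W$. Now apply Lemma \ref{lem:alb}(2).
\end{proof}

\section{Logarithmic vector fields}\label{sec:fields}

\begin{setting}\label{setting}
Let $(X,D_X)$ be a projective lc Calabi-Yau pair of dimension $n$, with klt locus $X^0$ and quasi-Albanese morphism $\alpha:X^0\to G$. Assume that $\alpha$ is proper over an open set $G^\circ\subset G$ which meets $\alpha(X^0)$. Let $W$ be the closure of $\alpha(X^0)$, and let $e=\dim W$. Put $H=\Aut^0(X,D_X)$, let $\varphi:H\to G$ be given by Lemma \ref{lem:alb}(3), and put $\Gamma=\ker\varphi$.

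Fix $m>0$ and a rational $m$-canonical form $\sigma$ on $X$ with $\di\sigma=-mD_X$. As $\sigma$ is unique up to a scalar, $h^*\sigma=\lambda(h)\sigma$ for a character $\lambda$ of $H$.
\end{setting}

We measure discrepancies with $\sigma$. Let $Q$ be a prime divisor on a normal variety with a dominant, generically finite rational map to $X$. Put
\[\ld(Q)=1+\tfrac1m\ord_Q\sigma.\]
For a divisor $P$ over $X$, the number $\ld(P)$ is its log discrepancy for $(X,D_X)$. In general, $\ord_Q$ restricts on $\Cc(X)$ to $k\ord_P$ for some such $P$ and some $k\geq1$. The Hurwitz formula gives $\ld(Q)=k\ld(P)$; see \cite[proof of Proposition 5.20]{KM98}. In particular,
\begin{equation}\label{eq:ld}
\ld(Q)\geq0,\qquad\text{and}\qquad\ld(Q)>0\ \text{ if the center of $Q$ on $X$ meets }X^0.
\end{equation}

Extracting an $m$th root of $\sigma$ gives a cyclic field extension of $\Cc(X)$, with Galois group $C$. Choose a $C$-equivariant smooth projective model $\mu:V\to X$ of it such that $E=\mu^{-1}(X\setminus X^0)$, with its reduced structure, is an snc divisor. Thus $V$ carries a rational $n$-form $\omega$ with $\omega^m=\sigma$, and $C$ acts on $\omega$ by a character $\chi$. By \eqref{eq:ld}, we have $\omega\in H^0(V,K_V+E)$. Let $\Ii\subset\Oo_X$ be the radical ideal of $X\setminus X^0$.

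\begin{lem}\label{lem:cover}\leavevmode
\begin{enumerate}
\item Let $U\subset X$ be open and let $g\in\Cc(X)$. If $g\omega$ is a section of $K_V+E$ over $\mu^{-1}U$, then $g$ is regular on $U$.
\item For every $i$, the following composite is injective:
\[H^i(X,\Ii)\xrightarrow{\ \mu^*\ }H^i(V,\Oo_V(-E))\xrightarrow{\ \omega\ }H^i(V,K_V).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P\subset U$ be a prime divisor, with coefficient $c$ in $D_X$. Let $Q\subset V$ be a prime divisor dominating $P$, with ramification index $k$. Then
\begin{equation}\label{eq:order}
1+\ord_Q(g\omega)=k\,(\ord_Pg+1-c).
\end{equation}
The left side is nonnegative. If $c=0$, it is positive, because then $Q\not\subset E$. In either case $\ord_Pg>-1$. So $g$ is regular by normality.

(2) We claim that the $\chi$-eigensheaf of $\mu_*\Oo_V(K_V)$ is $\Ii\omega$. It contains $\Ii\omega$, since sections of $\Ii$ vanish on $E$. Conversely, a section of the eigensheaf over $U$ has the form $g\omega$ with $g\in\Cc(X)$, and $g$ is regular on $U$ by (1). Let $P$ be a divisor over $U$ with $\ld(P)=0$, and let $Q$ lie above $P$ on a smooth birational model of $V$. The form $g\omega$ is regular along $Q$, whereas $\omega$ has a pole. So $\ord_Pg>0$. Thus $g$ vanishes on all lc centers, which proves the claim.

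It follows that $H^i(X,\Ii)$ is a direct summand of $H^i(X,\mu_*\Oo_V(K_V))$. The latter equals $H^i(V,K_V)$, since $R^j\mu_*\Oo_V(K_V)=0$ for $j>0$ by Grauert-Riemenschneider vanishing.
\end{proof}

\begin{prop}\label{prop:fields}
In Setting \ref{setting}, choose invariant $1$-forms $\theta_1,\dots,\theta_e$ on $G$ such that $\theta=\theta_1\wedge\dots\wedge\theta_e$ is nonzero on the smooth locus of $W$. Then there are $v_1,\dots,v_e\in\Lie H$ with $(\alpha^*\theta_i)(v_j)=\delta_{ij}$.
\end{prop}
\begin{proof}
We may assume $e>0$. The $\theta_i$ pull back to sections of $\Omega^1_V(\log E)$. We compute cohomology in the analytic topology, using GAGA.

\smallskip
\textit{Step 1. A nonzero class in $H^e(V,K_V)$.}

Let $B$ be the smooth locus of $W\cap G^\circ$. Choose a nonzero $C^\infty$ function $\rho\geq0$ on $B$ with compact support. The $(0,e)$-form $\rho\bar\theta$ on $B$ is $\bar\partial$-closed, because $\dim B=e$. The open set $\alpha^{-1}B\subset X^0$ is proper over $B$. So pullback and extension by zero give maps
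\[H^e_c(B,\Oo_B)\longrightarrow H^e_c(\alpha^{-1}B,\Oo_X)\longrightarrow H^e(X,\Ii).\]
Let $u$ be the image of the class of $\rho\bar\theta$. By functoriality, $\mu^*u\in H^e(V,\Oo_V(-E))$ is represented by the pullback of $\rho\bar\theta$, extended by zero. This is a smooth form on $V$ which vanishes near $E$.

Let $\kappa$ be a K\"ahler form on $V$. Then $\theta\wedge\kappa^{n-e}$ is a smooth $\bar\partial$-closed $(n,n-e)$-form with values in $\Oo_V(E)$. Its Serre pairing with $\mu^*u$ is
\[\int_V\rho\,\bar\theta\wedge\theta\wedge\kappa^{n-e},\]
which is a nonzero constant times $\int_V\rho\,|\theta|_\kappa^2\,\kappa^n>0$. Hence $u\neq0$. By Lemma \ref{lem:cover}(2), the class of $\rho\,\omega\wedge\bar\theta$ in $H^e(V,K_V)$ is nonzero.

\smallskip
\textit{Step 2. There is a holomorphic $(n-e)$-form $\eta$ on $V$, of character $\chi$, with $\theta\wedge\eta=\omega$.}

The dual of $H^e(V,K_V)$ is $H^{n-e}(V,\Oo_V)$, whose classes are represented by conjugates of holomorphic forms. So Step 1 provides $\eta\in H^0(V,\Omega_V^{n-e})$ with
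\[\int_V\rho\,\omega\wedge\overline{\theta\wedge\eta}\neq0.\]
After decomposing $\eta$, we may assume that it is an eigenvector of $C$. Since $\rho$ and $\theta$ are $C$-invariant and the integral is nonzero, its character is $\chi$. Thus $\theta\wedge\eta=g\omega$ with $0\neq g\in\Cc(X)$. This form is a section of $K_V+E$, so $g$ is constant by Lemma \ref{lem:cover}(1). Rescale $\eta$ so that $g=1$.

\smallskip
\textit{Step 3. The vector fields.}

Define a rational vector field $v_j$ on $X$ by requiring
\[\xi(v_j)\,\omega=\theta_1\wedge\dots\wedge\theta_{j-1}\wedge\xi\wedge\theta_{j+1}\wedge\dots\wedge\theta_e\wedge\eta\]
for every rational $1$-form $\xi$ on $X$. Here $\xi(v_j)$ lies in $\Cc(X)$ because $\eta$ and $\omega$ have the same character. Step 2 gives $\theta_i(v_j)=\delta_{ij}$.

If $z$ is a regular function on an open set $U\subset X$, take $\xi=dz$. The right side is then a section of $K_V+E$ over $\mu^{-1}U$, so $v_j(z)$ is regular by Lemma \ref{lem:cover}(1). Hence $v_j$ is a derivation of $\Oo_X$.

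Finally, let $P$ be a component of $D_X$, with coefficient $c>0$, and let $z$ be a uniformizer at its generic point. Take $\xi=dz/z$. Along a divisor $Q\subset V$ dominating $P$, the right side is a product of logarithmic forms, so it has at most a simple pole. By \eqref{eq:order}, we get $\ord_P(v_j(z)/z)\geq c-1>-1$. Thus $v_j$ is tangent to $P$, and $v_j\in\Lie H$.
\end{proof}

The finiteness of $\Gamma$ below is a relative form of the standard fact that $\Gg_a$ and $\Gg_m$ cannot act faithfully on a projective klt Calabi-Yau pair. See \cite[Section 3]{Xu20}, where that fact is attributed to Iitaka and Ambro.

\begin{prop}\label{prop:isogeny}
In Setting \ref{setting}, $\alpha$ is proper and surjective, $H$ is quasi-abelian, and $\varphi:H\to G$ is an isogeny.
\end{prop}
\begin{proof}
By Proposition \ref{prop:fields}, we have $\dim\varphi(H)\geq e$. Since $\varphi(H)$ stabilizes $W$, Lemma \ref{lem:alb}(2) gives $W=G$. Hence $\varphi$ is surjective. By equivariance, $\alpha$ is surjective and is proper over every translate of $G^\circ$. So $\alpha$ is proper.

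The morphism $X\to H/H_1$ of Theorem \ref{thm:groups}(1), restricted to $X^0$, factors through $\alpha$. Therefore $\Gamma\subset H_1$, and $\Gamma$ is affine. Suppose that $\Gamma$ is infinite. Then it has a subgroup $R$ isomorphic to $\Gg_a$ or $\Gg_m$, with coordinate $t$. Choose a smooth irreducible locally closed hypersurface $S\subset X^0$ meeting a general $R$-orbit transversally. The action map $S\times R\to X^0$ is dominant and generically finite. Since $\sigma$ is an eigenvector of $R$, its pullback is
\[\sigma_S\boxtimes t^k(dt/t)^m\]
for a rational $m$-canonical form $\sigma_S$ on $S$ and an integer $k$. (For $R=\Gg_a$, we have $k=m$.) Hence, on $S\times\Pp^1$,
\[\ld(S\times\{0\})=k/m,\qquad\ld(S\times\{\infty\})=-k/m.\]
On the other hand, the composite $S\times R\to G$ is $(s,t)\mapsto\alpha(s)$, which extends to $S\times\Pp^1$. By the valuative criterion for the proper morphism $\alpha$, the centers of both divisors meet $X^0$. Then \eqref{eq:ld} makes both $k/m$ and $-k/m$ positive, a contradiction.

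So $\Gamma$ is finite. The commutator subgroup of $H$ is connected and lies in $\Gamma$, as does any copy of $\Gg_a$ in $H$. Thus $H$ is commutative and contains no $\Gg_a$. By Chevalley's structure theorem, it is quasi-abelian.
\end{proof}

\section{Toric compactifications}\label{sec:toric}

We remain in Setting \ref{setting}. Let $F$ be the scheme-theoretic fiber of $\alpha$ over $0\in G$. It is projective and $\Gamma$-stable. The map $(x,h)\mapsto(hx,h)$ identifies $F\times H$ with $X^0\times_GH$. So
\[p:F\times H\to X^0,\qquad(x,h)\mapsto hx,\]
is the quotient by the free $\Gamma$-action $\gamma(x,h)=(\gamma^{-1}x,\gamma h)$. In particular, $p$ is finite and \'etale.

\begin{lem}\label{lem:fiber}
The fiber $F$ is normal and irreducible, and $\Gamma$ acts faithfully on it. Moreover, $p^*\sigma=\sigma_F\boxtimes\omega_H^m$ for a rational $m$-canonical form $\sigma_F$ on $F$, and $D_F=-\frac1m\di\sigma_F$ makes $(F,D_F)$ a klt Calabi-Yau pair.
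\end{lem}
\begin{proof}
Since $p$ is \'etale, $F$ is normal. Since $X^0$ is irreducible, $\Gamma$ permutes the components of $F$ transitively. If $\Gamma_1$ is the stabilizer of a component $F_1$, then $X^0=(F_1\times H)/\Gamma_1$. So $\alpha$ factors through the isogeny $H/\Gamma_1\to G$. Lemma \ref{lem:alb}(1) gives $\Gamma_1=\Gamma$, and hence $F=F_1$. An element of $\Gamma$ fixing $F$ pointwise also fixes $HF=X^0$ pointwise, because $H$ is commutative. Such an element is trivial.

From $h^*\sigma=\lambda(h)\sigma$, we get $p^*\sigma=\sigma_F\boxtimes\lambda\,\omega_H^m$. A nontrivial $\lambda$ would have a pole along a boundary divisor $R$ of the standard compactification of $H$. We would then have $\ld(F\times R)<0$, contrary to \eqref{eq:ld}. So $\lambda=1$. Finally, $(F\times H,D_F\times H)$ is an \'etale cover of the klt pair $(X^0,D_X|_{X^0})$. Hence $D_F$ is effective and $(F,D_F)$ is klt.
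\end{proof}

\begin{lem}\label{lem:places}
Let $Q_1,\dots,Q_r$ be prime divisors on normal birational models of $F\times H$, with $\ld(Q_i)=0$. Then $H$ has a smooth projective compactification $\overline H$, with snc boundary, such that each $Q_i$ defines the same valuation as $F\times R_i$ for a boundary component $R_i$.
\end{lem}
\begin{proof}
Let $\widetilde F$ be a log resolution of $(F,D_F)$, and start with the standard compactification $\overline H$. By Lemma \ref{lem:fiber}, the divisor $-\frac1m\di(p^*\sigma)$ on $\widetilde F\times\overline H$ has snc support and coefficients at most one. Its part of coefficient one is $\widetilde F\times(\overline H\setminus H)$. For such a divisor, every lc center is a closed stratum of the part of coefficient one \cite[Section 2.1]{Kol13}. So the center of $Q_1$ is $\widetilde F\times S$ for a closed stratum $S$ of $\overline H\setminus H$.

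Blowing up this center amounts to blowing up $S$ in $\overline H$. The form $\omega_H$ still has a simple pole along every boundary component, so we can repeat the argument. Repeatedly blowing up the center of a divisorial valuation makes that center a divisor after finitely many steps \cite[Lemma 2.45]{KM98}. We do this for $Q_1,\dots,Q_r$ in turn.
\end{proof}

\begin{prop}\label{prop:product}
There is a projective toric compactification $(Z,D_Z)$ of $H$ such that $p$ extends to the quotient morphism
\[p:F\times Z\longrightarrow(F\times Z)/\Gamma=X,\qquad\gamma(x,z)=(\gamma^{-1}x,\gamma z).\]
The crepant pullback of $D_X$ is $D_F\times Z+F\times D_Z$.
\end{prop}
\begin{proof}
Let $p:X'\to X$ be the normalization of $X$ in $\Cc(F\times H)$. Then $p^{-1}X^0=F\times H$ and $X=X'/\Gamma$. Choose a line bundle $L$ on $X$ such that $p^*L$ is very ample, and put $L_F=L|_F$.

\smallskip
\textit{Step 1. On $F\times H$, we have $p^*L\cong L_F\boxtimes L_H$ for a line bundle $L_H$ on $H$.}

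As $X$ is normal and projective, every member of $\Pic^0(X)$ is a pullback under the morphism from $X$ to the abelian variety dual to $\Pic^0(X)$. This morphism is constant on $F$, by the universal property of $\alpha$. Now $h^*L\otimes L^{-1}\in\Pic^0(X)$ for all $h\in H$. So the restriction of $p^*L$ to each $F\times\{h\}$ is isomorphic to $L_F$, and the seesaw theorem applies.

\smallskip
\textit{Step 2. The variety $X'$ is a product.}

Let $Q_1,\dots,Q_r$ be the prime divisors of $X'$ outside $F\times H$. Their images are divisors in $X\setminus X^0$, which have coefficient one in $D_X$. Hence $\ld(Q_i)=0$. Take $\overline H$ as in Lemma \ref{lem:places}, and let $Z^\circ\subset\overline H$ be the complement of the boundary components other than the $R_i$.

The normal varieties $X'$ and $F\times Z^\circ$ have the same prime divisors, viewed as valuations. So they have the same divisor classes and the same spaces of sections. By Step 1, the class of $p^*L$ differs from an external product by a combination of the divisors $F\times R_i$. It is therefore $L_F\boxtimes M$ for a line bundle $M$ on the smooth variety $Z^\circ$. Consequently,
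\[H^0(X',p^*L)=H^0(F,L_F)\otimes H^0(Z^\circ,M).\]
On $F\times H$, the embedding of $X'$ by $|p^*L|$ is thus the product of the maps given by $|L_F|$ and $|M|$, followed by the Segre embedding. In particular, these two maps embed $F$ and $H$. Let $Z$ be the closure of the image of $H$. Taking closures gives $X'=F\times Z$, compatibly with the open subset $F\times H$.

\smallskip
\textit{Step 3. The factor $Z$ is toric.}

The variety $Z$ is projective, and it is normal because $X'$ is. The map $F\times H\to X$ is $H$-equivariant for translation in the second factor. Since $H\times X'$ is normal and $p$ is finite, this action extends to $X'$. It preserves the closure $\{x\}\times Z$ of an orbit. By Theorem \ref{thm:groups}(2), $Z$ is a toric compactification of $H$.

The formula for the $\Gamma$-action holds on the dense subset $F\times H$, hence everywhere. The crepant pullback of $D_X$ is $-\frac1m\di(p^*\sigma)$, which equals $D_F\times Z+F\times D_Z$ by Lemma \ref{lem:fiber}.
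\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dominant}, we are in Setting \ref{setting}. Proposition \ref{prop:isogeny} gives (1) and the first sentence of (5). Write $X=(F\times Z)/\Gamma$ as in Proposition \ref{prop:product}.

Put $Y=Z/\Gamma$. This is a normal projective variety on which $G=H/\Gamma$ acts with open orbit $G$. By Theorem \ref{thm:groups}(2), it is a toric compactification of $G$. The projection $F\times Z\to Z$ descends to a morphism $f:X\to Y$. It extends $\alpha$, since $\alpha(hx)=\varphi(h)$ for $x\in F$. This proves (3).

The quotient map $q:Z\to Y$ is finite and Galois. Over $G$, it is the isogeny $\varphi$, and $q^{-1}D_Y=D_Z$. The morphism $F\times Z\to X\times_YZ$ is finite and surjective, and it is an isomorphism over $G$. So it is the normalization. Together with the last assertion of Proposition \ref{prop:product}, this proves (4) and (5).

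For (2), recall that $\Gamma$ acts faithfully on $F$. So there is a smooth, dense, $\Gamma$-stable open set $F^\circ\subset F$, disjoint from the support of $D_F$, on which $\Gamma$ acts freely. Put $U=(F^\circ\times Z)/\Gamma$. The map
\[(F^\circ\times Z,\,F^\circ\times D_Z)\longrightarrow(U,D_X|_U)\]
is an \'etale cover of pairs. Hence $D_X|_U$ is reduced and $(U,D_X|_U)$ is toroidal. Each component $R$ of $D_Z$ is normal. It is stable under the connected group $H$, and so under $\Gamma$. The components of $D_X|_U$ are therefore the normal varieties $(F^\circ\times R)/\Gamma$.

Finally, each lc center of $(X,D_X)$ is the image of the center of a divisor $Q$ over $F\times Z$ with $\ld(Q)=0$. By Lemma \ref{lem:places}, the center of $Q$ dominates $F$. So it meets $F^\circ\times Z$, and the lc center meets $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The morphism $\alpha$ is dominant by Proposition \ref{prop:dominant}. As $\dim X=\dim G$, it is finite over a dense open subset of $G$, so Setting \ref{setting} applies. By Lemma \ref{lem:fiber}, $F$ is a point and $\Gamma$ is trivial. Thus $H=G$, and Proposition \ref{prop:product} gives $(X,D_X)=(Z,D_Z)$.
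\end{proof}

\end{document}
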